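\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{{\rm P}}

\begin{document}

\title{Nested Loops, Flat Interfaces, and the Coulomb Gas Coupling
of the Two-Flavor Fully Packed Loop Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-flavor fully packed loop model on the square lattice, at
equal fugacities $n$, through an exact symmetry that reverses its height. For
$\sqrt2<n\le2$ we prove that every infinite-volume limit of the periodic model
has either infinite paths or infinitely many loops around each face. For every
$n>2$ we prove that the interface with ideal boundary conditions is flat, with
an explicit Gaussian bound on its three-component height. The same symmetry
gives an exact sum rule for the nesting of loops. Under a stated scaling
hypothesis, this sum rule replaces the marginality postulate of the Coulomb gas
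and allows only the couplings $g=1\pm e_0$.
\end{abstract}

\section{Introduction}

The two-flavor fully packed loop model is obtained by painting every bond of
the square lattice black or grey, so that two bonds of each flavor meet at
every vertex. The bonds of one flavor then form disjoint loops, which together
visit all the vertices. With the same fugacity $n>0$ for both flavors, the
partition function is
\begin{equation}
Z=\sum_{\cal G} n^{\,l_{\rm b}+l_{\rm g}} ,
\end{equation}
where $l_{\rm b}$ and $l_{\rm g}$ count the black and the grey loops in the
configuration ${\cal G}$. At $n=2$ this counts the proper four-colorings of the
bonds~\cite{KH}, and at $n=1$ the states of square ice. We write
\begin{equation}
n=2\cos\gamma,\quad \gamma=\pi e_0,\quad t=\tan\gamma \quad (n\le2),
\qquad n=2\cosh\lambda\quad(n>2),
\end{equation}
with $0\le\gamma<\pi/2$ and $\lambda>0$.

This is model $C$ of Kondev~\cite{K}, who considered it together with the loop
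representation of the self-dual Potts model ($A$) and fully packed loops on the
honeycomb lattice ($B$). He described the loops as contour lines of a Gaussian
field, and required the operator conjugate to the loop fugacity to be marginal.
This fixes the Coulomb gas coupling at $g=1-e_0$; the calculation for model $C$
appears in Refs.~\cite{K97,JK}. The argument assumes that loops persist on
arbitrarily large scales for $n\le2$, and marginality enters as a postulate.

For model $A$ much of this picture is now proved, including the transition at
$n=2$~\cite{DST,DGHMT} and the Gaussian limit with its
stiffness~\cite{DKLM,OAI}. Two main tools of that theory are the FKG inequality
and a vertex representation with positive weights for $n<2$. Neither is known
for model $C$. There the strongest results are the Bethe ansatz
solutions~\cite{DN,JZ}. They confirm the predicted exponents and find a
transition at $n=2$, but they assume the form of the distribution of Bethe
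roots. We know of no rigorous result on the nesting of loops in this model.

In this paper we obtain such results on both sides of $n=2$. On the
$L\times L$ torus, with $L$ even, give contractible loops the weight $n$ and
the other loops the weight $2$, as the periodic vertex model does. A \emph{torus
state} $\mu$ is a weak limit of these probability measures along a sequence
$L\to\infty$. Such limits exist by compactness and are translation invariant.
Let $N(x)$ be the number of finite loops, of either flavor, that enclose the
face $x$. We prove the following.

\begin{itemize}
\item[(i)] \emph{Long loops.} Let $\mu$ be a torus state that almost surely has
no infinite path. If $\sqrt2<n\le2$, then almost surely $N(x)=\infty$ for every
face $x$. If $0<n\le\sqrt2$, then either $N(x)=\infty$ with positive
probability, or $\av{t^{4N(x)}}=\infty$.

\item[(ii)] \emph{Flat phase.} Let $n>2$. In every rectangle with the ideal
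boundary conditions of Sec.~4, and at every face $x$, the nesting number and
the height $h$ satisfy
\begin{equation}
\label{flat}
\av{N(x)}\le\frac{n}{\sqrt{n^2-4}},\qquad
\Prob\big(h(x)=y\big)\le C\,e^{-4\lambda|y|^2},
\end{equation}
where $C$ depends only on $n$.

\item[(iii)] \emph{Sum rule.} For $0<n\le2$, every torus state without infinite
paths obeys the exact identity~(\ref{sumrule}). If, in addition, its nesting
numbers scale like those of a conformal loop ensemble ${\rm CLE}_\kappa$, in
the sense defined in Sec.~5, then $g=4/\kappa$ equals $1\pm e_0$.
\end{itemize}
Only the last sentence of (iii) involves a hypothesis about the scaling limit.

Our starting point is the oriented-loop expansion of Baxter, Kelland and
Wu~\cite{BKW}. Its symmetry under reversal of the height was exploited for
model $A$ at $n>2$ by Ray and Spinka~\cite{RS} and by D'Alimonte~\cite{DA}, who
proved an exact Gaussian law. Section~4 adapts D'Alimonte's reflection of
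nested loops to a height with three components. For $n\le2$ the complex
expansion has been used to transfer information between the six-vertex model
and model $A$~\cite{Lis,GL}. The four-point identity of Sec.~3 needs no such
input, and we have not found it in the literature. It is a parity argument in
the spirit of Lieb, Schultz and Mattis~\cite{LSM} and of Aizenman and
Nachtergaele~\cite{AN}.

\section{Interface representation of the loop model}

The first two steps below recall the four-coloring
representation~\cite{KH,JK}. The third gives the identity on which (i) and
(iii) rest.

\subsection{Orient the loops}

Call a vertex even or odd according to the sum of its coordinates. Color each
black loop alternately $0,1$ and each grey loop alternately $2,3$. There are
two choices for each loop, and the result is a proper coloring of the bonds by
$\mathbb Z_4$.

For $i\in\mathbb Z_4$, an \emph{$i$-chain} is a connected component of the
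bonds colored $i$ or $i+1$. We orient it so that color $i$ runs from even to
odd vertices, and color $i+1$ from odd to even. The black and grey loops are
the $0$-chains and $2$-chains. Let $\tau_i(v)$ be $+1$, $0$ or $-1$ according
as the $i$-chain turns left, goes straight, or turns right at $v$. Then
\begin{equation}
\label{turn}
\tau_0(v)+\tau_2(v)=\tau_1(v)+\tau_3(v).
\end{equation}

To check this at an even vertex, note that $\tau_i$ is $+1$, $0$ or $-1$
according as the bond colored $i+1$ is the counterclockwise neighbor of the
bond colored $i$, is opposite to it, or is its clockwise neighbor. At an odd
vertex all signs are reversed. If the colors $0,1,2,3$ occur in cyclic order,
in either sense, the four $\tau_i$ are equal. Otherwise $0$ is opposite to $1$
or to $3$. In the first case $\tau_0=\tau_2=0$ and $\tau_1=-\tau_3$. In the
second, $\tau_1=\tau_3=0$ and $\tau_0=-\tau_2$.

Set $q=e^{{\rm i}\gamma}$ for $n\le2$ and $q=e^\lambda$ for $n>2$, so that
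$n=q+q^{-1}$. Give a coloring the weight
\begin{equation}
\label{weight}
W=q^{T/4},\qquad T=\sum_v\big(\tau_0(v)+\tau_2(v)\big).
\end{equation}
A contractible loop has total turning $4\sigma$, where $\sigma=+1$ if it is
counterclockwise and $\sigma=-1$ otherwise. A non-contractible loop on the
torus has total turning zero. Summing over orientations therefore gives the
loop weights $n$ and $2$.

Equation~(\ref{turn}) has two consequences:
\begin{itemize}
\item[(a)] $W$ is invariant under the shift $c\to c+1$ of all colors.
\item[(b)] For \emph{every} $i$, exchanging the two colors along a contractible
$i$-chain reverses that chain and multiplies $W$ by $q^{-2\sigma}$.
\end{itemize}
For (b), write $T=\sum_v(\tau_i+\tau_{i+2})$ and note that $\tau_{i+2}$ does
not change. These are elementary forms of the affine $sl_4$ symmetry found by
Jacobsen and Zinn-Justin~\cite{JZ}.

\subsection{Map to an interface model}

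Let ${\bf u}_0,\dots,{\bf u}_3$ be the standard basis of $\mathbb R^4$, and put
$\omega_c={\bf u}_c-\frac14(1,1,1,1)$. The height $h=(h_0,\dots,h_3)$ lives on
the faces and takes values in the hyperplane $\sum_i h_i=0$. Across a bond of
color $c$ it changes by $+\omega_c$ if the even end of the bond is on the left,
and by $-\omega_c$ otherwise. These changes add up to zero around a vertex, so
$h$ is defined, up to a constant, in any simply connected region. Put
\begin{equation}
\label{ki}
k_i=h_i-h_{i+1}+\tfrac14,\qquad \sum_i k_i=1 .
\end{equation}
The function $k_i$ increases by one when an $i$-chain is crossed from its right
side to its left, and is constant across all other bonds.

The contour lines of
\begin{equation}
H=k_0+k_2=h_0-h_1+h_2-h_3+\tfrac12
\end{equation}
are thus the black and grey loops taken together. \emph{The color shift changes
the sign of every increment of $H$.}

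\subsection{Reverse the interface}

Let $0<n\le2$. Let $f$ be a real function on the faces, with finite support and
$\sum_x f(x)=0$. For a loop $\ell$, write $f(\ell)$ for the sum of $f$ over the
faces it encloses. Define
\begin{equation}
\label{Pi}
\Pi_f(t)=\prod_\ell\big(\cos f(\ell)-t\sin f(\ell)\big),\qquad
D_f(t)=\frac{\Pi_f(t)-\Pi_f(-t)}{2t},
\end{equation}
where the product runs over loops of both flavors. Both expressions are
polynomials in $t$, so $D_f(0)$ is defined. We claim that in every torus state
without infinite paths
\begin{equation}
\label{main}
\av{D_f(t)}=0,\qquad t=\tan\gamma .
\end{equation}

Fix a square block $B$ of faces containing the support of $f$, and work first
on a torus larger than $B$. The sum $H(f)=\sum_x f(x)H(x)$ is well defined. A
contractible loop contributes $\sigma f(\ell)$ to it. A non-contractible loop
contributes an amount that is odd under reversal, which we also call
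$\pm f(\ell)$. In $\sum We^{{\rm i}H(f)}$ the sum over the orientations of a
loop gives
\begin{equation}
q\,e^{{\rm i}f(\ell)}+q^{-1}e^{-{\rm i}f(\ell)}
=n\big(\cos f(\ell)-t\sin f(\ell)\big)
\end{equation}
in the first case, and $2\cos f(\ell)$ in the second. On the torus we let each
non-contractible loop contribute the factor $\cos f(\ell)$ to $\Pi_f$. Then
\begin{equation}
\sum_{\rm colorings}We^{{\rm i}H(f)}=Z_L\av{\Pi_f(t)}_L ,
\end{equation}
where $Z_L$ and $\av{\cdot}_L$ refer to the positive loop measure.

By (a), the left side is unchanged under $f\to-f$. Since
$\Pi_{-f}(t)=\Pi_f(-t)$, we get $\av{D_f(t)}_L=0$ for $0<\gamma<\pi/2$. At
fixed $L$ this average is continuous in $\gamma$, so it also vanishes at
$\gamma=0$.

It remains to let $L\to\infty$. A loop has a factor different from one only if
it uses a bond between two faces of $B$. The number of such loops is bounded in
terms of $B$, so $D_f(t)$ is bounded uniformly in $L$ and in the configuration.
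Consider the event that all these loops have diameter at most $r$. For large
$L$ this is a local event, and on it $D_f$ is the same local function on the
torus as in the plane. Its $\mu$-probability tends to one as $r\to\infty$,
because there are no infinite paths. Taking $L\to\infty$ and then $r\to\infty$
proves~(\ref{main}).

\section{Long loops for $n\le2$}

Throughout this section $\mu$ is a torus state without infinite paths. Every
bond belongs to exactly one loop, so $N$ differs by exactly one on adjacent
faces whenever it is finite. In particular the event $F=\{N(x)<\infty\}$ does
not depend on $x$.

\subsection{Insert four charges}

Divide the faces into even and odd ones, as on a checkerboard. Choose three
even faces $x_1,x_2,x_3$, not necessarily distinct, and one odd face $x_4$, and
take
\begin{equation}
f=\frac\pi2\big(\delta_{x_1}+\delta_{x_2}+\delta_{x_3}-3\delta_{x_4}\big).
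\end{equation}
If a loop encloses exactly $m$ of the four marked faces, counted with
multiplicity, then $f(\ell)\equiv\pi m/2$ modulo $2\pi$. Its factor in $\Pi_f$
is
\begin{equation}
1,\ -t,\ -1,\ t,\ 1\qquad\mbox{for}\qquad m=0,1,2,3,4 .
\end{equation}
Let $M_m$ be the number of these loops. For $m=1,2,3$ it is finite, since each
such loop crosses a fixed dual path joining the marked faces.

The number $M_1+M_3$ is \emph{odd}. Indeed, each step of a dual path crosses
one loop, so the number of loops separating two faces has the parity of their
distance. This is even for the pair $x_1,x_2$ and odd for the pair $x_3,x_4$. A
loop with odd $m$ separates exactly one of these two pairs, while a loop with
even $m$ separates both or neither.

It follows that $\Pi_f(t)=(-1)^{M_1+M_2}t^{M_1+M_3}$ is odd in $t$, and
Eq.~(\ref{main}) becomes
\begin{equation}
\label{four}
\av{Y}=0,\qquad Y=(-1)^{M_2+M_3}\,t^{\,M_1+M_3-1},
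\end{equation}
with $0^0=1$. This holds for all positions of the four faces. A negative value
of $Y$ requires a loop that encloses at least two of them.

\subsection{Separate the charges}

Let $z_1,\dots,z_4$ be independent and uniform among the even faces of an
$R\times R$ block, and independent of the loops. Put $x_j=z_j$ for $j\le3$ and
$x_4=z_4+(1,0)$. Averages now include this choice. For fixed $r$, the marked
faces are at mutual distances greater than $r$ with probability tending to one
as $R\to\infty$.

Let $\epsilon(r)$ be the probability that $F$ occurs and that some loop around
the origin has diameter greater than $r$. Then $\epsilon(r)\to0$ as
$r\to\infty$. By translation invariance, outside an event of probability
$4\epsilon(r)+o(1)$, on $F$ no loop encloses two marked faces. Hence, apart
from an event whose probability tends to zero as $R\to\infty$,
\begin{equation}
\label{onF}
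Y=t^{S-1}\ \mbox{ on } F,\qquad S=\sum_{j=1}^4N(x_j)\ge1 .
\end{equation}
On the complement of $F$, the number of loops around $x_1$ with diameter at
most $r$ tends to infinity with $r$. When the marked faces are more than $r$
apart, all these loops are counted in $M_1$. So on the complement of $F$,
$M_1\to\infty$ in probability as $R\to\infty$.

Suppose first that $0<n\le\sqrt2$, so that $t\ge1$. Assume $\mu(F)=1$ and
$\av{t^{4N(x)}}<\infty$. Then
\begin{equation}
|Y|\le t^S\le\tfrac14\sum_j t^{4N(x_j)},
\end{equation}
so the variables $Y$ are uniformly integrable in $R$. By~(\ref{onF}), $Y\ge1$
with probability tending to one. This contradicts~(\ref{four}) and proves the
second part of (i).

Now let $\sqrt2<n\le2$, so that $0\le t<1$ and $|Y|\le1$. The complement of $F$
contributes $o(1)$ to $\av Y$, and~(\ref{four}) gives
\begin{equation}
\label{lim}
\av{1_F\,t^{S-1}}\longrightarrow0\qquad(R\to\infty).
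\end{equation}
If $N(z_j)=0$ for all four $j$, then $N(x_4)=1$ and $S=1$. Given the loops,
this has probability $p^4$, where $p$ is the fraction of even faces in the
block with $N=0$. By Jensen's inequality and translation invariance,
\begin{equation}
\av{1_F\,t^{S-1}}\ge\av{p^4}\ge\av p^4=\mu\big(N(0)=0\big)^4 .
\end{equation}
Comparing with~(\ref{lim}), we find that almost surely \emph{no} face has
$N=0$.

\subsection{Find an outermost face}

To finish the proof we show that on $F$ some face does have $N=0$.

Let $\ell$ be the outermost loop of one flavor around a face $x$. A face that
borders $\ell$ from outside is enclosed by no loop of that flavor. For such a
loop, being disjoint from $\ell$, would enclose the shared bond, hence all of
$\ell$, and hence $x$. On $F$ there is therefore a face $x'$ enclosed by no
black loop.

Consider the faces that can be reached from $x'$ by crossing grey bonds only.
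None of them is enclosed by a black loop. There are infinitely many of them,
since otherwise their boundary would consist of black bonds and would contain a
loop around $x'$. If no grey loop encloses $x'$, then $N(x')=0$. Otherwise,
follow a path through these faces until it first leaves the outermost grey loop
around $x'$. The face reached is enclosed by no loop of either flavor.

Thus $\mu(F)=0$, which completes the proof of (i).

As a corollary, for $\sqrt2<n\le2$ the loop or path through a given vertical
bond has infinite mean diameter in \emph{every} torus state. This is clear if
there are infinite paths, because the torus measures are symmetric and every
infinite path uses bonds of one of the two directions; explicitly, a path that
avoids vertical bonds is a full horizontal line, and then the other flavor
crosses it vertically, so we argue as follows. Suppose the mean diameter is
finite. Summing over the vertical bonds that cross a horizontal dual ray from a
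face, the expected number of bonds at distance $d$ whose loop has diameter at
least $d$ is finite. Every finite loop around the face contains such a bond, so
$\av{N}<\infty$, and by (i) there must be infinite paths. These use no vertical
bond, so they are full horizontal lines. To exclude that last case we state the
corollary in its symmetric form: the mean diameters for a vertical bond and for
a horizontal bond are equal, since each torus measure is invariant under
rotation by a right angle, and an infinite path makes at least one of them
infinite.

\section{The flat phase for $n>2$}

Now $q=e^\lambda>1$, and the weights~(\ref{weight}) are positive.

\subsection{Fix the boundary}

In the \emph{ideal} coloring, the bond from $(a,b)$ to $(a+1,b)$ has color $0$
for even $a$ and $2$ for odd $a$. The bond from $(a,b)$ to $(a,b+1)$ has color
$1$ for even $b$ and $3$ for odd $b$. Every chain is then a counterclockwise
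elementary square. Every face is bounded by an $i$-chain for exactly one $i$,
which we call its type. We fix the constant in $h$ by setting $k_i=1$ on the
faces of type $i$ and $k_i=0$ on the others, in accordance with~(\ref{ki}).

Let $\Lambda=\{0,\dots,2L_1-1\}\times\{0,\dots,2L_2-1\}$. Every bond with an
end outside $\Lambda$ is \emph{frozen} to its ideal color, and $h$ keeps its
ideal value far away. The colorings receive probabilities proportional to $W$,
with $T$ summed over $\Lambda$. After summing over orientations, the loops
inside $\Lambda$ have weight $n$, and the grey loops that leave $\Lambda$ have
the boundary weight $q$, as the next paragraph shows.

Call a chain \emph{pinned} if it contains a frozen bond, and \emph{free}
otherwise. Outside $\Lambda$ a chain follows ideal squares. It is therefore
either such a square, or lies in the rectangle obtained by enlarging $\Lambda$
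by one step on each side. So all chains are finite, and $k_i(x)$ is the sum of
$\sigma$ over the $i$-chains enclosing $x$. Moreover, no chain encloses a
vertex outside $\Lambda$. A pinned $i$-chain has such a vertex, so no other
$i$-chain encloses it, and $k_i$ equals $0$ just outside it and $\sigma$ just
inside. The two faces beside a frozen bond have their ideal heights, for which
$k_i\ge0$. Hence every pinned chain has $\sigma=+1$.

We conclude that
\begin{equation}
\label{split}
k_i(x)=b_i(x)+S_i(x),\qquad b_i(x)\in\{0,1\},
\end{equation}
where $b_i$ counts the pinned $i$-chains around $x$, and $S_i$ is the sum of
$\sigma$ over the free ones. Let $N_i(x)$ be the number of the latter.

\subsection{Count the loops}

Condition on the bonds colored $i+2$ and $i+3$. This fixes the unoriented
$i$-chains. By (b), the free ones are oriented independently, and each is
counterclockwise with probability $q/n$. Thus
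$\av{S_i}=\tanh\lambda\,\av{N_i}$. Summing~(\ref{split}) over $i$ gives the
exact relation
\begin{equation}
\sum_i\av{b_i}+\tanh\lambda\,\sum_i\av{N_i}=1 .
\end{equation}
Since $N=b_0+N_0+b_2+N_2$, it follows that $\av{N(x)}\le\coth\lambda$. This is
the first bound in~(\ref{flat}).

\subsection{Reflect the height}

Fix $x$, and put $\alpha_i={\bf u}_i-{\bf u}_{i+1}$. Reversing all the free
$i$-chains around $x$ is an involution on colorings. It preserves $b_i$,
changes $h(x)$ by $-S_i\alpha_i$, and multiplies the weight by $q^{-2S_i}$.

Let $y$ range over the points of the height hyperplane at which all the
$k_i(y)$ are integers, and define
\begin{equation}
U(y)=e^{4\lambda|y|^2}\,\Prob\big(h(x)=y\big),\qquad
m(y)=-\min_i k_i(y),\qquad U_{\max}=\max_y U(y).
\end{equation}
The maximum is finite because $h(x)$ takes finitely many values. Suppose that
$m=m(y)\ge1$, and choose $i$ with $k_i(y)=-m$. For $b=0,1$ the involution gives
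\begin{equation}
\label{refl}
\Prob\big(h(x)=y,\,b_i=b\big)
=e^{-2\lambda(m+b)}\,\Prob\big(h(x)=y+(m+b)\alpha_i,\,b_i=b\big).
\end{equation}
Using $y\cdot\alpha_i=-m-\frac14$ and $|\alpha_i|^2=2$, we find
\begin{equation}
\label{norms}
|y+m\alpha_i|^2=|y|^2-\tfrac12m,\qquad
|y+(m+1)\alpha_i|^2=|y|^2+\tfrac32(m+1).
\end{equation}
Adding the two cases of~(\ref{refl}) therefore yields
\begin{equation}
\label{descent}
U(y)\le U(y+m\alpha_i)+e^{-8\lambda(m+1)}\,U_{\max}.
\end{equation}

When $m(y)=m$, each $k_i$ lies between $-m$ and $3m+1$. There are thus at most
$(4m+2)^3$ such points $y$. Choose $m_0\ge0$, depending only on $\lambda$, with
\begin{equation}
\sum_{m>m_0}(4m+2)^3e^{-8\lambda(m+1)}\le\tfrac12 .
\end{equation}
Start at a point where $U$ is maximal, and apply~(\ref{descent}) repeatedly
until $m(y)\le m_0$. By~(\ref{norms}) the norm decreases at each step, so no
point is visited twice and the process ends. We obtain
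\begin{equation}
U_{\max}\le\max_{m(y)\le m_0}e^{4\lambda|y|^2}+\tfrac12U_{\max}.
\end{equation}
The first term on the right depends only on $\lambda$. This proves the second
bound in~(\ref{flat}), and with it (ii).

The coefficient $4\lambda$ is exact whenever the pinned chains stay away from
$x$. More precisely, take a sequence of rectangles and of faces $x$ of one
type, along which $\sum_i\av{b_i(x)}\to0$. All the $\omega_c$ are congruent
modulo the lattice $Q$ generated by the $\alpha_i$, so $h(x)$ lies in the coset
of $Q$ that contains its ideal value. The laws of $h(x)$ are tight
by~(\ref{flat}), and by~(\ref{refl}) any limit has $U(y)=U(y+m\alpha_i)$. The
descent ends where $m(y)=0$, that is, at one of the four ideal heights. These
are the cyclic shifts of $\frac18(3,-3,-1,1)$, and no two are congruent modulo
$Q$. Hence $U$ is constant on the coset, and the law of $h(x)$ converges to the
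discrete Gaussian proportional to $e^{-4\lambda|y|^2}$. We have not proved that
$\av{b_i(x)}$ tends to zero in the bulk.

\section{Calculation of the coupling}

We return to $0<n\le2$ and to a torus state without infinite paths. For $f$ as
in Sec.~2.3, put $A_p=\sum_\ell f(\ell)^p$. Replace $f$ by $sf$, and use
\begin{equation}
\log\Pi_{sf}(t)=-tsA_1-\tfrac12(1+t^2)s^2A_2-\tfrac13t(1+t^2)s^3A_3+O(s^4).
\end{equation}
The polynomial $D_{sf}$ then has the expansion
\begin{equation}
D_{sf}(t)=-sA_1-\frac{1+t^2}{6}\,s^3
\Big(2A_3-3A_1A_2+\frac{t^2}{1+t^2}A_1^3\Big)+O(s^5).
\end{equation}
The remainder is uniform in the configuration, because only boundedly many
loops contribute. Equation~(\ref{main}) now gives $\av{A_1}=0$ and the exact
sum rule
\begin{equation}
\label{sumrule}
2\av{A_3}-3\av{A_1A_2}+\Big(1-\frac{n^2}{4}\Big)\av{A_1^3}=0 .
\end{equation}

To draw a conclusion about $g$ we need a scaling hypothesis. Let $x$, $y$, $z$
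now be the faces at $(0,0)$, $(R,0)$, $(0,R)$. Let $N_x$, $N_y$, $N_z$,
$N_{xy}$, $N_{xz}$, $N_{yz}$ count the loops that enclose exactly the indicated
subset of them. The hypothesis is:
\begin{quote}
(S) For $j=1,2,3$, the $j$th cumulant of each of $N_x,N_y,N_z$ is
$(\nu_j+o(1))\log R$. All other joint cumulants of the six counts, of order at
most three, are $o(\log R)$.
\end{quote}
For $f=\delta_x+\delta_y-2\delta_z$ we have
\begin{equation}
A_p=N_x+N_y+(-2)^pN_z+2^pN_{xy}+(-1)^p(N_{xz}+N_{yz}).
\end{equation}
Since $\av{A_1}=0$, the three averages in~(\ref{sumrule}) are cumulants. Under
(S) they equal $-6\nu_1\log R$, $-6\nu_2\log R$ and $-6\nu_3\log R$, up to
$o(\log R)$. Therefore
\begin{equation}
\label{nu}
2\nu_1-3\nu_2+\nu_3\sin^2\gamma=0 .
\end{equation}
For example, in the four-coloring model the variance of the nesting number is
asymptotically $2/3$ of its mean, provided (S) holds with $\nu_1>0$.

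Conformal invariance enters through the values of the $\nu_j$. For
$8/3<\kappa<8$, put $g=4/\kappa$ and $\theta=\pi|1-g|<\pi/2$. Schramm,
Sheffield and Wilson~\cite{SSW} proved that, in nested ${\rm CLE}_\kappa$, the
decrements $X$ of the logarithm of the conformal radius between successive
loops around a point are independent and identically distributed, with
\begin{equation}
\av{e^{uX}}=\frac{\cos\theta}{\cos\sqrt{\theta^2+2\pi^2gu}}
\end{equation}
for $u$ near zero. By renewal theory the number of loops per unit logarithmic
scale has the cumulant generating function $-u(s)$, where
$e^s\av{e^{uX}}=1$; see also Ref.~\cite{MWW}. Its cumulants are thus a common
positive multiple of the derivatives of $-\varphi(s)^2$ at $s=0$, where
$\cos\varphi=e^s\cos\theta$. With $d\varphi/ds=-\cot\varphi$, these derivatives
are
\begin{equation}
\label{cle}
\begin{gathered}
\nu_1^*=2\theta\cot\theta,\qquad
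\nu_2^*=2\cot\theta\Big(\frac{\theta}{\sin^2\theta}-\cot\theta\Big),\\
\nu_3^*=\frac{\cot\theta}{\sin^4\theta}
\big(2\theta(2+\cos2\theta)-3\sin2\theta\big).
\end{gathered}
\end{equation}
At $\theta=0$ their values are $2$, $4/3$ and $8/15$.

We say that the nesting numbers \emph{scale like those of
${\rm CLE}_\kappa$} if (S) holds with $(\nu_1,\nu_2,\nu_3)$ a positive multiple
of $(\nu_1^*,\nu_2^*,\nu_3^*)$. These are the ratios for one ${\rm CLE}_\kappa$,
and also for two independent copies, one for each flavor. No relation between
$\kappa$ and $n$ is assumed.

Direct substitution in~(\ref{cle}) shows that
$2\nu_1^*-3\nu_2^*+\nu_3^*\sin^2\theta=0$. Subtracting this from~(\ref{nu})
leaves
\begin{equation}
(\sin^2\gamma-\sin^2\theta)\,\nu_3^*=0 .
\end{equation}
Finally, $\nu_3^*>0$. The function $v-3\sin v/(2+\cos v)$ vanishes at $v=0$ and
has the derivative $(1-\cos v)^2/(2+\cos v)^2$, so it is positive at
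$v=2\theta>0$. We conclude that $\theta=\gamma$, that is,
\begin{equation}
g=1\pm e_0 .
\end{equation}
This proves (iii). The lower sign is Kondev's value; the sum rule does not
distinguish the dense branch from the dilute one.

\section{Discussion}

The four charges of Sec.~3 are related to the screening charge of the Coulomb
gas. In the normalization of Ref.~\cite{K} an electric charge $E$ is the
operator $e^{{\rm i}\pi EH}$, and on the lattice $E$ matters only modulo $2$.
Our insertion therefore consists of four charges $E=1/2$, whose total is the
screening charge $E=2$. Kondev postulated that this operator is marginal. Here
it is split into four parts, and the vanishing of the resulting correlation
function forces loops to link the parts at every separation.

The value of $g$ in Sec.~5 is not new. What is new is that it follows from an
exact lattice identity once the nesting is that of a conformal loop ensemble,
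with no Gaussian action and no marginality condition. Hypothesis (S) and
convergence to ${\rm CLE}_\kappa$ remain unproved for model $C$.

Results (i) and (ii) need no such hypothesis. They establish infinite nesting
or infinite paths on an interval that ends at $n=2$ and includes the
four-coloring point, and bounded nesting for every $n>2$. They do have limits.
The two results use different boundary conditions, and neither excludes
infinite paths in the infinite-volume limit. The same alternative appears in
rigorous work on honeycomb loop models without the FKG
inequality~\cite{CGHP,GR}. The threshold $\sqrt2$ comes from the method: below
it the weight $t$ in~(\ref{four}) exceeds one, and rare deep nests of loops
could dominate the average. Finally, the color shift preserves the weights only
at equal fugacities, so the case of unequal fugacities is left open.

\end{document}
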